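# The value of electricity storage at every capacity, and a √6 law for foresight

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Bitar, Khargonekar and Poolla (BKP) compute the marginal value of storage at capacity $b=0$ under constant imbalance prices. They name time-varying prices correlated with wind as an open direction. The underlying question is what a store of substantial size is worth under realistic prices. When prices vary, the answer depends on what the operator can foresee, and planning studies commonly assume perfect foresight.

**Previous results.** These are cited from memory; I could not search the literature.

- BKP, and Bose–Bitar (2014) for networks, give level-crossing formulas at $b=0$. Kim–Powell (2011) and Su–El Gamal (2013) give formulas for special distributions. Cruise–Flatley–Gibbens–Zachary (2019) express deterministic sensitivities through optimal Lagrange multipliers.
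- In related buffer problems, Berry–Gallager (2002), Neely (2007) and Srivastava–Koksal (2013) find losses of order $b^{-2}$ up to logarithms.
- For Brownian supply and a fixed quadratic cost, Lifshits–Setterqvist (2015) find the sharp causal constant $\pi^2$. Lifshits–Siuniaev (2021) treat i.i.d. random walks. As I recall, Lifshits–Podchishchailov (2025) compute the Brownian perfect-foresight constants, including $\pi^2/6$. I do not claim these Brownian constants as new.

**What is new.**

1. Theorem 1 gives the exact perfect-foresight value and marginal value at every capacity, for arbitrary time-varying convex costs. Corollary 2 extends BKP's theorem, with causal control and an optimized contract, to all $b$.
2. Theorem 3, the main result, gives the sharp large-capacity value **for every forecast horizon**. It allows serial dependence, daily cycles, correlated prices and supply, nonsmooth costs, rate limits and side information. The answer is a universal function.

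In the nondegenerate case, **an operator with any fixed forecast horizon asymptotically needs $\sqrt6$ times the capacity of an operator with perfect foresight to perform equally well.** Forecasts reduce this factor only when their horizon is at least of order $b^2$.

## 2. Model and results

Write $x^\pm=\max(\pm x,0)$, and let $[x]_s^t$ be the projection of $x$ onto $[s,t]$.

The storage level $z_k\in[0,b]$ changes by $v_k=z_k-z_{k-1}\in[-r,r]$ at cost $c_k(v_k)$. Each $c_k$ is convex and $M$-Lipschitz, with $c_k(0)=0$. Up to an additive constant, BKP's producer with wind $\xi_k$, contract $x$ and prices $\alpha_k,\beta_k\ge0$ has
$$c_k(v)=\alpha_k(x-\xi_k+v)^++\beta_k(\xi_k-x-v)^+ .$$
Conversion losses are covered by $c_k(v)=g_k(v^+/\eta_{\rm in}-\eta_{\rm out}v^-)$ with $g_k$ convex and nondecreasing.

### Exact formulas

Let $a_k(\lambda)$ be the largest maximizer of $\lambda v-c_k(v)$. This is the amount one would store if stored energy were worth $\lambda$. It is nondecreasing and right-continuous, and equals $r$ for $\lambda\ge M$ and $-r$ for $\lambda<-M$.

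Follow this rule for $N$ periods, clipping at the boundaries:
$$Z_0=z_0,\qquad Z_k(\lambda)=[Z_{k-1}(\lambda)+a_k(\lambda)]_0^b .$$
The total *underflow* and *overflow* of this walk are
$$L(\lambda)=\sum_{k\le N}(Z_{k-1}+a_k)^-,\qquad U(\lambda)=\sum_{k\le N}(Z_{k-1}+a_k-b)^+ .$$
Put $S_k=\sum_{i\le k}a_i(\lambda)$. The *swing number* $\nu(\lambda,b)$ is the largest $\nu$ for which there are times $0\le t_0<\dots<t_\nu\le N$ with $(-1)^{i-1}(S_{t_i}-S_{t_{i-1}})>b$ for $i=1,\dots,\nu$.

**Theorem 1.** For every cost sequence and every $b\ge0$,
$$\min\sum_{k\le N}c_k(v_k)=\sum_{k\le N}\min c_k+\int_0^\infty L(\lambda)\,d\lambda+\int_{-\infty}^0U(\lambda)\,d\lambda. \tag{1}$$
Prescribing a reachable terminal level $z$ adds
$$\int_0^\infty(z-Z_N(\lambda))^+d\lambda+\int_{-\infty}^0(Z_N(\lambda)-z)^+d\lambda. \tag{2}$$
If $z_0=0$, the value $V(b)=-\min\sum c_k(v_k)$ has right derivative
$$V'(b+)=\int_0^\infty\lfloor\nu(\lambda,b)/2\rfloor\,d\lambda+\int_{-\infty}^0\lceil\nu(\lambda,b)/2\rceil\,d\lambda. \tag{3}$$

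**Corollary 2.** Take BKP's model, with constant mean imbalance prices $\alpha,\beta$, an absolutely continuous wind vector, causal control and an optimized contract $x\in[0,1]$. Let $\nu_x(b)$ be the swing number of the steps $[\xi_k-x]_{-r}^r$. For every $b\ge0$, the optimal expected profit satisfies
$$\partial_b^+J^*(b)=\max_{x\text{ optimal at }b}\mathbb E\big[\alpha\lfloor\nu_x(b)/2\rfloor+\beta\lceil\nu_x(b)/2\rceil\big].$$

At $b=0$, the floor counts downcrossings of $x$ and the ceiling adds $\mathbf 1\{\xi_N>x\}$. This is BKP's formula.

### The universal law

Now let the costs be random and adapted to a filtration $(\mathcal F_k)$, which may carry side information.

**(H1)** The law of $(c_k)$ is invariant under a shift by some period $P\ge1$. The mixing coefficients
$$\chi(n)=\sup_k\sup\big\{|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|:A\in\mathcal F_k,\ B\in\sigma(c_i:i\ge k+n)\big\}$$
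decay faster than every power of $n$.

Let $\bar{\mathbb E}$ denote expectation averaged over one period. Define
$$m(\lambda)=\bar{\mathbb E}a_k(\lambda),\qquad \bar c(\mu)=\min\{\bar{\mathbb E}c_k(v_k):\bar{\mathbb E}v_k=\mu\},$$
where the minimum ignores the capacity constraint.

For $|\mu|<r$, put $\Lambda(\mu)=\inf\{\lambda:m(\lambda)\ge\mu\}$. Let $a_k^\mu$ be a convex combination of $a_k(\Lambda(\mu)-)$ and $a_k(\Lambda(\mu))$, with weights depending only on $\mu$, such that $\bar{\mathbb E}a_k^\mu=\mu$. For $\pm\mu\ge r$, put $a_k^\mu=\pm r$ and $\Lambda(\mu)=\pm M$. Then:

- $a_k^\mu$ is nondecreasing in $\mu$.
- $\Lambda(\mu)$ is a subgradient of $c_k$ at $a_k^\mu$. Hence, for $|\mu|\le r$, the rule $a^\mu$ attains $\bar c(\mu)$ and $\Lambda(\mu)\in\partial\bar c(\mu)$.
- For each $\lambda$, $a_k(\lambda)=a_k^{m(\lambda)}$ almost surely, since the two are ordered and have the same mean.

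**(H2)** For some $q\ge1$, $\kappa>0$ and $\lambda_*$, we have $\bar c(\mu)=\bar c(0)+\lambda_*\mu+(\kappa+o(1))|\mu|^q$ as $\mu\to0$.

**(H3)** $\sigma^2:=\lim n^{-1}\operatorname{Var}\sum_{k\le n}a_k^0>0$.

The *nondegenerate case* is $m(\lambda_*)=0$ with $0<m'(\lambda_*)<\infty$. It gives $q=2$ and $\kappa=1/(2m'(\lambda_*))$. For example, arbitrage against stationary prices with a positive continuous density at their median is nondegenerate. BKP's constant-price model with a balanced contract has $q=1$.

A policy has *forecast horizon* $w$ if $v_k$ is $\mathcal F_{k+w}$-measurable; $w=\infty$ is perfect foresight. With $z_0=b/2$, define
$$G_w(b)=\inf_{\text{horizon }w}\ \limsup_{N\to\infty}\frac1N\,\mathbb E\sum_{k\le N}c_k(v_k)-\bar c(0).$$
The store's value per period is $-\bar c(0)-G_w(b)$. Thus $G_w(b)$ is the value lost because capacity is finite.

**Theorem 3.** For each $q\ge1$ there is a continuous nonincreasing function $\Psi_q$ on $[0,\infty]$, depending only on $q$, such that every model satisfying (H1)–(H3) obeys
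$$\boxed{\,G_w(b)=\frac{\kappa\sigma^{2q}}{b^q}\Big(\Psi_q\big(\sigma^2w/b^2\big)+o(1)\Big)\,}$$
as $b\to\infty$, uniformly in $w\in\{0,1,\dots,\infty\}$. For $q>1$,
$$\Psi_q(0)=A_q:=(q-1)\Big(\frac{\pi}{\sin(\pi/q)}\Big)^q,\qquad \Psi_q(\infty)=B_q:=2^{1-q}(q-1)\Gamma(q+1)\zeta(q).$$
For $q=1$, $\Psi_1\equiv A_1=B_1=1$.

In particular, $A_2=\pi^2$ and $B_2=\pi^2/6$.

**Corollary 4.** Let $q=2$ and fix $w<\infty$.

1. The marginal values satisfy $-G_w'(b\pm)\sim2\pi^2\kappa\sigma^4b^{-3}$ and $-G_\infty'(b\pm)\sim\frac{\pi^2}3\kappa\sigma^4b^{-3}$.
2. $G_w(\sqrt6\,b)\sim G_\infty(b)$.
3. As a linear capacity price tends to zero, the ratio of the optimal capacities for horizons $w$ and $\infty$ tends to $6^{1/3}$.

*Proof.* Convex combinations of policies show that $G_w$ is convex in $b$. Its asymptotics can therefore be differentiated, giving (1). Statement (2) is immediate, and (3) follows from the first-order condition. ∎

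So perfect-foresight studies overstate the total value of a large store, but understate its marginal value sixfold.

## 3. Proof of the exact formulas

The argument uses the level-set and clipping ideas of total-variation minimization (Hochbaum 2001; Johnson 2013). Swing counts also occur in rainflow counting and in Łochowski's work on truncated variation.

**Proof of Theorem 1.** Let $W_k(z)$ be the least cost of reaching $z$ at time $k$, and put $\Phi_k(\lambda)=\max_z(\lambda z-W_k(z))$. Dropping the constraint on $z_k$ alone replaces $\Phi_k$ by
$$\tilde\Phi_k(\lambda)=\Phi_{k-1}(\lambda)+\max_v(\lambda v-c_k(v)).$$
The right derivative of each of these functions is the largest maximizer. Restricting a concave maximization to $[0,b]$ clips its largest maximizer. By induction,
$$\tilde\Phi_k'=Z_{k-1}+a_k,\qquad \Phi_k'=Z_k .$$

The range of $\partial\tilde\Phi_k$ is an interval containing a positive number and a number below $b$. Hence some $\partial\tilde\Phi_k(\lambda_1)$ meets $[0,b]$. It follows that
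$$\tilde\Phi_k(\lambda)-\Phi_k(\lambda)=\int_\lambda^\infty(\tilde\Phi_k')^-+\int_{-\infty}^\lambda(\tilde\Phi_k'-b)^+,$$
because both sides vanish at $\lambda_1$ and have the same derivative almost everywhere. Summing over $k$ at $\lambda=0$ gives (1). Convex duality gives
$$W_N(z)=-\Phi_N(0)+\sup_\lambda\int_0^\lambda(z-Z_N),$$
which is (2) because $Z_N$ is nondecreasing.

For (3), fix $\lambda$ and take $b$ outside the finite set $\{|S_k-S_j|\}$. If the last boundary visit before time $k$ was at time $j$, the unclipped level at time $k$ is $S_k-S_j$ or $b+S_k-S_j$. By induction, the pattern of boundary visits is locally constant in $b$. The same expressions show that $-\partial_bU$ counts empty-to-full passages and $-\partial_bL$ counts full-to-empty passages.

The total number of passages is $\nu$. Indeed, every upward swing contains an overflow and every downward swing an underflow. Conversely, the passages give alternating increments of size greater than $b$, and these can be joined at the intervening extrema of $S$.

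Thus $-\partial_bU=\lceil\nu/2\rceil$ and $-\partial_bL=\lfloor\nu/2\rfloor$. Since $L,U$ are continuous in $b$ and $\nu$ is right-continuous, these formulas give the right derivatives at every $b$. Finally, $\nu\le N$ and the integrands in (1) vanish for $|\lambda|>M$, so we may differentiate under the integrals. ∎

**Proof of Corollary 2.** Here $a_k(\lambda)=[\xi_k-x]_{-r}^r$ for $-\beta<\lambda<\alpha$. It equals $r$ above this interval and $-r$ below it. The right side of (1) is therefore $\sum\min c_k+\alpha L+\beta U$. This is exactly the cost of following the clipped walk, which is causal.

Writing $D(x,b)$ for the expectation in the corollary, (3) gives
$$J(x,b+h)-J(x,b)=\int_b^{b+h}D(x,s)\,ds .$$

Fix $(x,b)$. Almost surely, each sum $S_k-S_j$ with $j<k$ either differs from $\pm b$, or consists of strictly clipped terms and is locally constant in $x$. Hence $D(x',b')\to D(x,b)$ as $x'\to x$ and $b'\downarrow b$.

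Using any contract optimal at $b$ gives the lower bound on $\partial_b^+J^*$. For the upper bound, let $x_h$ be optimal at $b+h$. Then $J^*(b+h)-J^*(b)\le\int_b^{b+h}D(x_h,s)\,ds$, and every limit point of $x_h$ is optimal at $b$. ∎

## 4. Preliminaries for Theorem 3

We use four standard results.

- **(T1)** For bounded, centred, stationary sequences with mixing as in (H1), partial sums satisfy $\|S_n\|_p\le C_p\sqrt n$. The constant depends only on $p$, the bound and $\chi$. Also $\operatorname{Var}(S_n)/n$ converges, and Donsker's theorem holds when the limit is positive (Yokoyama 1980; Oodaira–Yoshihara 1972). We apply these facts to sums over whole periods.
- **(T2)** If $V$ is $\sigma(c_i:i\ge k+n)$-measurable, then $\|\mathbb E[V|\mathcal F_k]-\mathbb EV\|_1\le C\chi(n)^{1/2}\|V\|_2$ (Davydov 1968).
- **(T3)** The regulators of two-sided reflection on $[0,1]$ are continuous under uniform convergence on compact time intervals. For Brownian motion with unit variance and drift $\theta$, the long-run expected lower regulation per unit time is $\psi(\theta)=\theta/(e^{2\theta}-1)$, with $\psi(0)=1/2$ (Whitt, *Stochastic-Process Limits*, §14.8; Harrison, *Brownian Motion and Stochastic Flow Systems*, Ch. 5).
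- **(T4)** The infimum of $\int|\phi'|^q/\int|\phi|^q$ over nonzero $\phi\in W_0^{1,q}(0,1)$ is $(2/q)^qA_q$. For $q>1$ this is the classical first eigenvalue of the one-dimensional $q$-Laplacian.

**Normalization.** Subtracting $\lambda_*v$ from every cost changes total cost by at most $|\lambda_*|b$. After also changing units, assume $\lambda_*=0$ and $\kappa=\sigma=1$.

Put $R(\theta)=|\theta|^q$, and define the *regret* $\rho_k=c_k-\min c_k$. Since $\bar c(0)=\min\bar c=\bar{\mathbb E}\min c_k$, we have $\rho_k(a_k^0)=0$ almost surely, and $G_w$ is the least long-run average regret.

By (H2) and convexity, $\Lambda_b(\theta):=b^{q-1}\Lambda(\theta/b)$ satisfies
$$\Lambda_b(\theta)\to R'(\theta)\quad(\theta\ne0),\qquad|\Lambda_b(\theta)|\le C|\theta|^{q-1}. \tag{4}$$
For a starting time $j$, define
$$X^\theta(t)=\frac1b\sum_{j<k\le j+tb^2}a_k^{\theta/b},\qquad H^\theta(t)=b^{q-2}\sum_{j<k\le j+tb^2}\rho_k(a_k^{\theta/b}).$$

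For random variables, $O(\gamma)$ means that every $L^p$ norm with $p<\infty$ is at most $C_p\gamma$. This bound is uniform in large $b$, in $j$, and in the block parameter $\varepsilon$ introduced below. The symbol $o(1)$ means that every such norm tends to zero as $b\to\infty$, uniformly in $j$, with other parameters fixed.

For $|\theta|\le rb$ and an interval $J$ of at most $2b^2$ periods, let $K(\theta,J)$ be the least $K$ such that
$$\Big|\frac1b\sum_{k\in I}a_k^{\theta/b}-\theta t\Big|\le Kt^{2/5},\qquad t=|I|/b^2,$$
for all subintervals $I\subset J$.

**Lemma 5.**

(a) $K(\theta,J)=O(1)$, uniformly in $\theta$ and $J$.

(b) $X^0$ converges weakly to a standard Brownian motion $B$. If $w=o(b^2)$ and $g$ is continuous with polynomial growth, then
$$\mathbb E[g(X^0(t_1),\dots,X^0(t_l))\mid\mathcal F_{j+w}]=\mathbb Eg(B_{t_1},\dots,B_{t_l})+o(1).$$

(c) Let $\Theta$ be any random variable, possibly anticipating, with each moment bounded uniformly in $b$ and $j$. For fixed $T$,
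$$\sup_{t\le T}|X^\Theta(t)-X^0(t)-\Theta t|=o(1),\qquad H^\Theta(T)=TR(\Theta)+o(1).$$
The error bounds depend on $\Theta$ only through its moment bounds.

*Proof.* (a) Apply (T1) and Kolmogorov's continuity criterion to the interpolated centred sums.

(b) Weak convergence is (T1). Deleting the first $w+\lceil b\rceil$ summands changes each $X^0(t_i)$, and hence $g$, by $o(1)$. Now apply (T2). Bounded higher moments upgrade $L^1$ convergence to every $L^p$.

(c) First take a constant $\theta$, and put $\mu=\theta/b$. The bounded variables $d_k=a_k^\mu-a_k^0$ all have one sign, so $\mathbb E|d_k|\le P|\mu|$. With (T2), and $\chi(0):=1$,
$$|\operatorname{Cov}(d_i,d_k)|\le C\min\big(|\mu|,\chi(|k-i|)^{1/2}\big).$$
A sum of $n\le Tb^2$ consecutive terms thus has mean $n\mu+O(1)$ and variance $o(b^2)$. This proves the first claim for each $t$, and (a) makes it uniform in $t$.

For $\theta<\theta'$, the subgradient inequalities give
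$$\Lambda_b(\theta)(X^{\theta'}-X^\theta)\le H^{\theta'}-H^\theta\le\Lambda_b(\theta')(X^{\theta'}-X^\theta).$$
Sum over a fine partition between $0$ and $\theta$. Since $H^0=0$, (4) gives $H^\theta(T)\to TR(\theta)$ in probability.

Now $X^\theta$ is monotone in $\theta$, and $H^\theta$ is monotone on each half-line. Both convergences are therefore locally uniform in $\theta$, and so hold in probability at $\Theta$.

It remains to bound moments. On $\{l-1\le|\Theta|<l\}$, the path $X^\Theta$ lies between $X^{-l}$ and $X^l$, whose suprema are $O(l)$ by (a). Cauchy–Schwarz and summation over $l$ bound all moments of $\sup_t|X^\Theta(t)|$. Finally, $0\le H^\Theta\le\Lambda_b(\Theta)(X^\Theta-X^0)$. ∎

**Good intervals.** For $1\le\theta\le rb$, call $J$ *$\theta$-good* if $K(\theta,J)\le\theta^{1/20}$. This fails with probability at most $C_p\theta^{-p}$ for every $p$, and it never fails when $\theta=rb$. In a good interval, each subinterval $I$ of $tb^2$ periods satisfies
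$$\frac1b\sum_{k\in I}a_k^{\theta/b}\ge-\theta^{-7/12},\qquad\text{and}\qquad\frac1b\sum_{k\in I}a_k^{\theta/b}>3\ \text{ if }\theta t\ge6. \tag{5}$$
Both follow from the lower bound $\theta t-\theta^{1/20}t^{2/5}$, which is negative only when $t^{2/5}<\theta^{-19/30}$.

**An underflow bound.** Let $0\le\theta\le rb$. For any capacity at least $b\ge r$ and any initial level, the clipped walk with steps $a_k^{\theta/b}$ satisfies
$$\text{underflow during }J\ \le\ Cb\,\big(1+K(\theta,J)^{5/2}\big). \tag{6}$$
To see this, cut $J$ into pieces of $\max(1,\lfloor b^2K^{-5/2}\rfloor)$ periods. Within a piece, the partial sums never drop by more than $b$. So no underflow follows an overflow there, and the piece's total underflow is at most $b$.

**Blocks.** Fix $\varepsilon\in(0,1)$. A *block* consists of the $n=\lfloor\varepsilon b^2\rfloor$ periods after $j$. For any feasible schedule, write
$$y=z_j/b,\qquad y'=z_{j+n}/b,\qquad X=X^0(\varepsilon),\qquad Q=b^{q-2}\sum_{j<k\le j+n}\rho_k(v_k).$$
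By Lemma 5(a), $\sup_{t\le\varepsilon}|X^0(t)|=O(\varepsilon^{2/5})$.

The subgradient inequality gives $Q\ge H^\Theta(\varepsilon)+\Lambda_b(\Theta)(y'-y-X^\Theta(\varepsilon))$ for any $\Theta$. Choose $\Theta=(y'-y-X)/\varepsilon$, so that $|\Theta|\le(1+|X|)/\varepsilon$. Lemma 5(c) and (4) give
$$Q\ge\varepsilon R\Big(\frac{y'-y-X}{\varepsilon}\Big)-o(1), \tag{7}$$
uniformly over all schedules.

## 5. Long forecasts

**Proposition 6.** If $w/b^2\to\infty$, then $b^qG_w(b)\to B_q$.

*Proof.* Let $N/b^2\to\infty$. Consider any $N$ consecutive periods, starting at level $b/2$, with the terminal level either free or equal to $b/2$. We claim that in both cases
$$\mathbb E[\text{least total regret}]=(B_q+o(1))Nb^{-q}. \tag{8}$$
This suffices. The free case, with $N$ growing fast enough, bounds $G_\infty$ and hence $G_w$ from below. Concatenating optimal schedules that return to $b/2$, with $N=\min(w,\lceil b^3\rceil)$, bounds $G_w$ from above.

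In Theorem 1, substitute $\lambda=sb^{1-q}$ and put $\theta_b(s)=b\,m(sb^{1-q})$. The positive and negative prices are treated symmetrically. So (8) reduces to
$$\int_0^\infty F_b(\theta_b(s))\,ds\to\frac{B_q}2,\qquad F_b(\theta)=\frac bN\,\mathbb E\big[L+(b/2-Z_N)^+\big].$$
Here the walk has steps $a_k^{\theta/b}$, and the terminal term is omitted in the free case.

*Step 1: if $\theta_b\to\theta\in[0,\infty)$ with $\theta_b\ge0$, then $F_b(\theta_b)\to\psi(\theta)$.* The terminal term contributes at most $b^2/N$. Cut time into pieces of $\lfloor Tb^2\rfloor$ periods. Restarting the walk at $b/2$ changes a piece's underflow by at most $b$. This is because the gap between two walks never grows, and any difference in their underflows reduces it by that amount.

By Lemma 5, (T3) and the uniform integrability supplied by (6), the expected restarted underflow divided by $b$ converges to its Brownian counterpart. The incomplete last piece is negligible by (6). Now let $T\to\infty$.

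*Step 2: $F_b(\theta)\le C_p(1+\theta)^{-p}$ for $0\le\theta\le rb$.* By (6), we may assume $\theta\ge12$. Cut time into pieces of $\lfloor b^2\rfloor$ periods. Suppose that a piece, together with its predecessor if it has one, is $\theta$-good.

By (5), the predecessor contains an overflow. The first piece instead starts at $b/2$. Measuring from the most recent time with $Z\ge b/2$, (5) gives $Z\ge b/2-b\theta^{-7/12}>0$ throughout the piece. So the piece has no underflow.

Likewise, if the last $\lfloor b^2\rfloor$ periods are good, they contain an overflow and $Z_N>b/2$. On the exceptional events, apply (6) and Cauchy–Schwarz.

*Step 3: integration.* The function $\theta_b$ is the generalized inverse of $\Lambda_b$. By (4),
$$s\le C\theta_b(s)^{q-1}\quad\text{whenever }s>0\text{ and }\theta_b(s)<rb. \tag{9}$$
Also $F_b(rb)=0$. Step 2 therefore justifies dominated convergence.

For $q>1$, $\theta_b(s)\to(R')^{-1}(s)$, and the limit is
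$$\int_0^\infty\psi(\theta)R''(\theta)\,d\theta=q(q-1)\int_0^\infty\frac{\theta^{q-1}\,d\theta}{e^{2\theta}-1}=\frac{B_q}2 .$$
For $q=1$, $\theta_b(s)$ tends to $0$ for $s<1$ and to $\infty$ for $s>1$. The limit is then $\psi(0)=1/2$. ∎

## 6. Short forecasts

### 6.1 No policy beats $A_q$

**Proposition 7.** If $w=o(b^2)$, then $\liminf b^qG_w(b)\ge A_q$.

*Proof.* For $q=1$, use $G_w\ge G_\infty$ and Proposition 6. Let $q>1$ and $0<A<A_q$. The convex conjugate of $R$ is $R^*(s)=(q-1)(|s|/q)^{q/(q-1)}$. The solution of
$$\tfrac12g'=A+R^*(g),\qquad g(1/2)=0,$$
exists on an interval centred at $1/2$ of length
$$\frac12\int_{\mathbb R}\frac{ds}{A+R^*(s)}=(A_q/A)^{1/q}>1 .$$
Cut off $g'$ smoothly outside $[0,1]$ and integrate twice. This gives a convex $f$ on $\mathbb R$ whose first three derivatives are bounded, with $\frac12f''-R^*(f')=A$ on $[0,1]$.

In any block, put $D=y'-y-X$. Convexity gives $f(y')\ge f(y+X)+f'(y+X)D$. Combining this with (7) and Fenchel's inequality,
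$$Q+f(y')-f(y)\ge f(y+X)-f(y)-\varepsilon R^*(f'(y+X))-o(1).$$
The level $y$ is $\mathcal F_{j+w}$-measurable. Taylor expansion and Lemma 5(b) give
$$\mathbb E[Q+f(y')-f(y)]\ge\varepsilon A-C\varepsilon^{6/5}-o(1),$$
uniformly over policies and blocks. Sum over consecutive blocks; the bounded $f$ terms telescope. Hence $\liminf b^qG_w(b)\ge A-C\varepsilon^{1/5}$. Let $\varepsilon\downarrow0$ and $A\uparrow A_q$. ∎

### 6.2 Feedback rules approach $A_q$

**Proposition 8.** $\limsup b^qG_0(b)\le A_q$.

As in Lifshits–Setterqvist, we choose the feedback through its invariant density. We strengthen its repulsion from the boundaries so that it can handle dependent noise.

*Proof. Step 1: the policy.* The infimum in (T4) is approached by nonnegative $C^1$ functions vanishing at the endpoints. By Bernstein approximation, it is approached by polynomials $\phi_0$ that vanish at the endpoints and are positive inside. Put
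$$\phi(y)=\phi_0(y)\exp\!\Big(-\frac{\delta}{y(1-y)}\Big).$$
As $\delta\downarrow0$, $\phi'\to\phi_0'$ pointwise and boundedly, because $\phi_0\le Cy(1-y)$ and $te^{-t}$ is bounded.

Normalize $\int\phi^q=1$ and set $u=\frac q2\,\phi'/\phi$. By (T4),
$$A:=\int_0^1R(u)\phi^q$$
can be made arbitrarily close to $A_q$. The function $u$ is rational, with $u(y)\sim c_0y^{-2}$ at $0$ and $u(y)\sim-c_0(1-y)^{-2}$ at $1$, where $c_0>0$.

Writing $Y_k=z_k/b$, use the causal policy
$$v_k=a_k^{u(Y_{k-1})/b}.$$
When $Y$ is within a small multiple of $b^{-1/2}$ of a boundary, this rule moves inward at full rate. Steps of $Y$ are at most $r/b$. So for large $b$ the policy is feasible, and $Y$ stays in a compact subset of $(0,1)$ depending on $b$.

*Step 2: distance from the boundary.* For a block with $j\ge b^2$, we claim that
$$\Delta:=\max_{j\le k\le j+n}\frac1{Y_k(1-Y_k)}=O(1).$$
Choose $c>0$ and a large $\theta_0$ such that $u(y)\ge\theta$ whenever $\theta\ge\theta_0$ and $y\le\eta:=c\theta^{-1/2}$. Let $\theta_0\le\theta\le rb$, and suppose that $(j-\lfloor b^2\rfloor,j+n]$ is $\theta$-good.

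Suppose $Y_k\le\eta$ at some $k\in[j,j+n]$. Let $i\ge j-\lfloor b^2\rfloor$ be the least index with $Y_i,\dots,Y_k\le\eta$. Each step from time $i$ to time $k$ is at least the corresponding $a^{\theta/b}$. The second part of (5) excludes $i=j-\lfloor b^2\rfloor$. Hence $Y_i\ge\eta-r/b$, and the first part of (5) gives
$$Y_k\ge\eta-r^2/\theta-\theta^{-7/12}\ge\eta/2 .$$
Thus $\mathbb P(\min Y_k<c\theta^{-1/2}/2)\le C_p\theta^{-p}$, and this probability is zero for $\theta\ge rb$. The upper boundary is symmetric, which proves the claim.

*Step 3: one block.* Let $\Theta_-$ and $\Theta_+$ be the minimum and maximum of $u(Y_{k-1})$ over the block. Both are $O(1)$ by Step 2.

By monotonicity, $Y_k-y$ lies between the paths $X^{\Theta_-}$ and $X^{\Theta_+}$. Lemma 5(c) gives $\max|Y_k-y|=O(\varepsilon^{2/5})+o(1)$. Since $|u'|\le C\Delta^3$ on the range visited,
$$\Theta_\pm=u(y)+O(\varepsilon^{2/5})+o(1).$$
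Also $Q\le H^{\max(\Theta_+,0)}(\varepsilon)+H^{\min(\Theta_-,0)}(\varepsilon)$. A second application of Lemma 5(c) yields
$$\begin{aligned}y'-y&=X+\varepsilon u(y)+O(\varepsilon^{7/5})+o(1),\\ Q&\le\varepsilon R(u(y))+O(\varepsilon^{7/5})+o(1).\end{aligned} \tag{10}$$

*Step 4: averaging.* Define $f$ on $(0,1)$ by
$$f'(y)=2\phi(y)^{-q}\int_0^y(A-R(u))\phi^q .$$
Then $\frac12f''+uf'+R(u)=A$.

Near $0$, we have $|A-R(u)|\le Cy^{-2q}$, and $y^{-2q}\phi^q$ is increasing. Hence $|f'|\le Cy^{1-2q}$. The integral over $(0,1)$ vanishes, so the corresponding bound holds near $1$. The equation then bounds $f''$ and its local Lipschitz constant by powers of $1/(y(1-y))$.

Step 2, (10) and Taylor expansion now give
$$f(y')-f(y)=f'(y)\big(X+\varepsilon u(y)\big)+\tfrac12f''(y)X^2+O(\varepsilon^{6/5})+o(1).$$
By Lemma 5(b),
$$\mathbb E[Q+f(y')-f(y)]\le\varepsilon A+C\varepsilon^{6/5}+o(1).$$
For fixed $b$, $f(Y_k)$ is bounded. Summing over blocks gives $\limsup b^qG_0(b)\le A+C\varepsilon^{1/5}$. Let $\varepsilon\downarrow0$ and $A\downarrow A_q$. ∎

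## 7. Intermediate forecasts

Since $G_\infty\le G_w\le G_0$, Theorem 3 is now proved for $q=1$. Let $q>1$. For $0<\tau<\infty$, let $\underline\Psi(\tau)$ and $\overline\Psi(\tau)$ be the lower and upper limits of $b^qG_{\lfloor\tau b^2\rfloor}(b)$.

We compare every model with one Gaussian problem. Let $g_1,g_2,\dots$ be independent $N(0,\varepsilon)$ variables. For positive integers $l,T$, define
$$\gamma(\varepsilon,l,T)=\inf\frac1T\,\mathbb E\sum_{i=1}^TR\Big(\frac{y_i-y_{i-1}-g_i}{\varepsilon}\Big),$$
where each $y_i\in[0,1]$, $0\le i\le T$, is a measurable function of $g_1,\dots,g_{i+l}$.

**Lemma 9.** If $\tau<l\varepsilon$, then $\underline\Psi(\tau)\ge\gamma(\varepsilon,l,T)$.

*Proof.* For each $b$, take any policy with horizon $\lfloor\tau b^2\rfloor$ and any $T$ consecutive blocks, starting at a time $j$. Let $y_0,\dots,y_T$ be the scaled levels at their ends. Let $X_1,\dots,X_{T+l}$ be the values of $X$ in these blocks and the next $l$.

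Pass to a subsequence along which these variables converge jointly in law. For large $b$, $y_i$ is $\mathcal F_{j+(i+l)n}$-measurable. By Lemma 5(b), the limits $g_i$ of the $X_i$ are independent $N(0,\varepsilon)$ variables, and $(g_h)_{h>i+l}$ is independent of $(y_i,g_1,\dots,g_{i+l})$.

Therefore $\mathbb E[y_i\mid g_1,\dots,g_{T+l}]$ is admissible in the Gaussian problem. By (7), Fatou's lemma and Jensen's inequality, the expected sum of the $T$ block regrets $Q$ has lower limit at least $\varepsilon T\gamma$. The policies and starting times were arbitrary, so this bounds the long-run average. ∎

**Lemma 10.** Let $0<\delta<1$, let the capacity be $(1+2\delta)b$, and let $y,y'\in[0,1]$ be arbitrary random variables. Let $\Pi$ be the least value of $Q$ among schedules going from $(\delta+y)b$ to $(\delta+y')b$ in one block. For large $b$,
$$\|\Pi\|_2\le C_\delta\varepsilon^{1-q},\qquad \mathbb E\Pi\le\varepsilon\,\mathbb ER\Big(\frac{y'-y-X}\varepsilon\Big)+C_\delta\varepsilon^2+o(1).$$

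*Proof.* By Theorem 1, positive prices contribute
$$\int_0^\infty b^{-1}\big[L+((\delta+y')b-Z_n)^+\big]\,ds$$
to $\Pi$, where the walk has steps $a_k^{\theta/b}$ with $\theta=\theta_b(s)$. By (6), the integrand is at most $C(1+K^{5/2})$.

Suppose $\theta\ge\max(12/\varepsilon,\delta^{-12/7})$ and the block is $\theta$-good. By (5), the walk never underflows, overflows at least once, and ends at level at least $(1+\delta)b$. The integrand then vanishes. Cauchy–Schwarz, (9) and Minkowski's inequality give the first bound. Negative prices are symmetric.

For the second bound, put $\Theta=(y'-y-X)/\varepsilon$ and fix $0<\eta<\delta/6$. By Lemma 5(c), with probability tending to one, some convex combination of the two schedules $a^{(\Theta\pm\eta)/b}$ has these properties:

- It has the required endpoint.
- Its scaled regret is at most $\varepsilon\max_\pm R(\Theta\pm\eta)+\eta$.
- Its scaled path stays within $2\sup_{t\le\varepsilon}|X^0(t)|+2\eta$ of the line joining its endpoints.

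This schedule is feasible if $\sup_{t\le\varepsilon}|X^0(t)|\le\delta/3$. By Lemma 5(a), that condition fails with probability at most $C_{\delta,p}\varepsilon^p$ for every $p$. On the exceptional events, use the first bound and Cauchy–Schwarz. Then let $b\to\infty$ and $\eta\downarrow0$. ∎

**Proof of Theorem 3.** Fix $\tau$ and $\delta$. Put $l=\lfloor\tau/\varepsilon\rfloor+1$, with $\varepsilon$ so small that $(l+1)\varepsilon<(1+2\delta)^2\tau$. Choose nearly optimal functions $y_i$ for $\gamma(\varepsilon,l,T)$. By density in $L^q$, they may be taken continuous.

Operate a store of capacity $b'=(1+2\delta)b$ in stretches of $T$ blocks. In block $i$ of each stretch, move as cheaply as possible to the level
$$b\big(\delta+y_i(X_1,\dots,X_{i+l})\big).$$
This needs a forecast horizon of at most $(l+1)n\le\lfloor\tau b'^2\rfloor$.

Apply the first bound of Lemma 10 to the first block of each stretch, and the second bound to the others. The $X_i$ converge jointly in law to the $g_i$ and have bounded moments. Hence
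$$\overline\Psi(\tau)\le(1+2\delta)^q\Big(\gamma(\varepsilon,l,T)+C_\delta\varepsilon+\frac{C_\delta\varepsilon^{-q}}T\Big).$$

By Lemma 9, $\gamma(\varepsilon,l,T)$ is at most the lower limit $\underline\Psi(\tau)$ of *any* normalized model with exponent $q$. Let $T\to\infty$, then $\varepsilon\to0$, then $\delta\to0$. The upper limit of every model is thus at most the lower limit of every model. So the limit $\Psi_q(\tau)$ exists and depends only on $q$.

Since $G_w(b)$ is nonincreasing in both $w$ and $b$,
$$\Psi_q(s^2\tau)\le\Psi_q(\tau)\le s^q\,\Psi_q(s^2\tau)\qquad(s>1).$$
Hence $\Psi_q$ is continuous and nonincreasing on $(0,\infty)$. Propositions 6–8 and a diagonal argument show that it tends to $A_q$ at $0$ and to $B_q$ at $\infty$.

Consequently, $b^qG_w(b)\to\Psi_q(\tau)$ along every sequence with $b\to\infty$ and $w/b^2\to\tau\in[0,\infty]$. Compactness of $[0,\infty]$ gives uniformity in $w$. Undoing the normalization completes the proof. ∎

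## 8. Scope

Theorem 3 is asymptotic and gives no convergence rate. It treats one store without self-discharge, with any forward contract held fixed. For $q>1$, I have closed forms for $\Psi_q$ only at its endpoints. At finite capacity with varying prices, Theorem 1 gives the perfect-foresight value, which is an upper bound on the causal value. The two coincide in BKP's constant-price model, where Corollary 2 gives the marginal value at every capacity.
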